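\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\def\pa{\partial}
\def\la{\lambda}
\def\om{\omega}
\def\ep{\varepsilon}
\def\de{\delta}
\def\De{\Delta}
\def\Om{\Omega}
\def\vth{\vartheta}
\def\R{\mathbb R}
\def\E{\mathbb E}

\begin{document}

\title[Convergence for conserved Penrose-Fife type models]
{A short proof of convergence for conserved Penrose-Fife type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss and Wilke proved that a global solution of a conserved Penrose-Fife type system with analytic nonlinearities converges to a steady state if its temperature stays between two positive constants. We give a short proof of this theorem, under the same hypotheses and with convergence in stronger norms. Compactness comes from one identity for the dissipation. The gradient inequality is needed only for spatially constant temperatures, and we derive it from the finite-dimensional {\L}ojasiewicz inequality. The same estimates also shorten the proof of global well-posedness.
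\end{abstract}

\maketitle

\section{Introduction and the Model}

Let $\Om\subset\R^n$, $n\le3$, be a bounded domain of class $C^4$. We study the long-time behavior of the system
\begin{equation}\label{PF}
\begin{split}
\pa_t\psi=\De\mu,\quad \mu=-\De\psi+\Phi'(\psi)-\la'(\psi)\vth,&\quad t>0,\ x\in\Om,\\
\pa_t\big(b(\vth)+\la(\psi)\big)=\De\vth,&\quad t>0,\ x\in\Om,\\
\pa_\nu\mu=\pa_\nu\psi=\pa_\nu\vth=0,&\quad t>0,\ x\in\pa\Om,\\
\psi(0)=\psi_0,\quad\vth(0)=\vth_0,&\quad x\in\Om.
\end{split}
\end{equation}
The two evolution equations are conservation laws for the order parameter $\psi$ and the internal energy $e:=b(\vth)+\la(\psi)$. Their fluxes are driven by the chemical potential $\mu$ and the inverse temperature $\vth>0$. In the standard example $\Phi(s)=(s^2-1)^2$, $b(s)=-1/s$, and $\la$ is a quadratic polynomial. The model goes back to \textsc{Penrose \& Fife} \cite{PF} and \textsc{Alt \& Pawlow} \cite{AP}.

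\textsc{Pr\"uss \& Wilke} \cite{PW} developed an $L_p$-theory for \eqref{PF}. Assuming that $\vth$ stays between two positive constants, they showed that the solution is global and, for analytic nonlinearities, that it converges to a steady state. The latter result, \cite[Theorem 5.5]{PW}, is the subject of this paper. For the Cahn-Hilliard equation, convergence is due to \textsc{Rybka \& Hoffmann} \cite{RH}. Non-conserved Penrose-Fife models were treated by \textsc{Feireisl \& Schimperna} \cite{FS} and by \textsc{Colli, Hilhorst, Issard-Roch \& Schimperna} \cite{CHIS}, with boundary conditions that prescribe the limit temperature. \textsc{Schimperna, Segatti \& Zelik} \cite{SSZ} proved the temperature bounds for $b(s)=-1/s$, linear $\la$ and a class of semiconvex potentials. Related nonisothermal models have recently been studied by \textsc{Brunk \& Fritz} \cite{BF} and by \textsc{Giga, Giga, Kajiwara \& Tsuda} \cite{GGKT}.

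The proof in \cite{PW} has two main parts, and we replace both. The first is compactness of the orbit, obtained there from a semigroup bootstrap and two decompositions of $\pa_t\psi$ in anisotropic spaces of fractional order. We differentiate the dissipation $|\nabla\mu|_2^2+|\nabla\vth|_2^2$ instead. The coupling terms cancel, and a second Lyapunov function results. The second part is a {\L}ojasiewicz-Simon inequality for a Lagrangian on $H_2^1(\Om)\times H_2^r(\Om)$. It requires a truncation of $b$, a proof of $C^2$-differentiability in that space, and the abstract theory of \textsc{Chill} \cite{Chi}. We replace the temperature by its mean value, which changes the Lagrangian only by $O(|\nabla\vth|_2^2)$. What remains is an analytic function of $\psi$ and two real numbers, to which the inverse function theorem applies directly. No separate study of the $\om$-limit set is needed.

These tools have precedents. Higher order energy estimates of this kind are familiar for phase-field systems; see \cite{CHIS,SSZ} for such bounds with semiconvex potentials. Our Lagrangian is a modification of the one in \cite{PW}. A reduction to the order parameter by means of the conserved energy appears, for a system of Caginalp type, in \textsc{Wu, Grasselli \& Zheng} \cite{WGZ}. The proof of Proposition \ref{LS} and the final integration follow \textsc{{\L}ojasiewicz} \cite{Loj}, \textsc{Simon} \cite{Sim} and \textsc{Jendoubi} \cite{Jen}. Our contribution is to combine them into a short proof in the full generality of \cite[Theorem 5.5]{PW}. No result of \cite{PW} is used.

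Section 2 contains the a priori estimates and Section 3 the convergence theorem. The Appendix is not needed for convergence. It shows that the estimates of Section 2 also lead to the global well-posedness result \cite[Theorem 4.2]{PW}. We do not treat the local theory with inhomogeneous data.

\section{A Priori Estimates}

Fix $p\ge2$ with $p>(n+2)/2$. As in \cite{PW}, a \emph{solution} on $J=[0,T_*)$ is a pair $(\psi,\vth)$ with $\vth>0$ which satisfies \eqref{PF} and, for each $T<T_*$,
\begin{equation}\label{class}
\begin{split}
\psi&\in H_p^1(0,T;L_p(\Om))\cap L_p(0,T;H_p^4(\Om)),\\
\vth&\in H_p^1(0,T;L_p(\Om))\cap L_p(0,T;H_p^2(\Om)).
\end{split}
\end{equation}
It is \emph{global} if $T_*=\infty$. Put $H_N^2:=\{u\in H_2^2(\Om):\pa_\nu u=0\}$. By the trace and Sobolev embeddings, $\psi$ and $\vth$ are continuous on $J\times\overline\Om$, and
$$\psi\in C(J;H_N^2),\qquad \vth\in C(J;H_2^1(\Om)),\qquad \mu\in L_2(0,T;H_N^2).$$
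We write $|\cdot|_q$ for the norm of $L_q(\Om)$, $(\cdot,\cdot)$ for the scalar product of $L_2(\Om)$, $|\cdot|_*$ for the norm of $H_2^1(\Om)^*$, and $\bar v$ for the mean value of $v$ over $\Om$. Let $\varphi_k$ be an orthonormal basis of Neumann eigenfunctions of $-\De$, with eigenvalues $0=\om_0<\om_1\le\dots$. Constants may depend on the solution, but not on $t$.

The hypotheses are those of \cite{PW}. The class $C^{k-}$ consists of the $C^{k-1}$-functions whose derivatives of order $k-1$ are locally Lipschitz.
\begin{itemize}
\item[\textbf{(H1)}] $\Phi\in C^{4-}(\R)$ satisfies $\Phi(s)\ge-\frac\eta2s^2-c_1$ and $|\Phi'''(s)|\le c_2(1+|s|^\gamma)$ on $\R$, where $\eta<\om_1$, $\gamma\ge0$, and $\gamma<3$ if $n=3$.
\item[\textbf{(H2)}] $\la\in C^{4-}(\R)$, and $\la''$, $\la'''$ are bounded.
\item[\textbf{(H3)}] $b\in C^{3-}(0,\infty)$, $b'>0$, and $1/\kappa\le\vth\le\kappa$ on $J\times\Om$ for some $\kappa>1$.
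\end{itemize}
In this section $(\psi,\vth)$ is a solution on $J$ and (H1)--(H3) hold. Choose $\beta$ with $\beta'(s)=sb'(s)$ and set
$$E(t):=\int_\Om\Big(\frac12|\nabla\psi|^2+\Phi(\psi)+\beta(\vth)\Big)dx,\qquad
D(t):=\big(|\nabla\mu|_2^2+|\nabla\vth|_2^2\big)^{1/2}.$$
Integrating the two evolution equations over $\Om$ shows that $\bar\psi$ and $\bar e$ keep their initial values $\bar\psi_0$ and $\bar e_0$. Testing them with $\mu$ and $\vth$, respectively, and adding gives
\begin{equation}\label{energy}
E(t)+\int_s^tD^2=E(s),\qquad 0\le s\le t<T_*.
\end{equation}
We may assume $\eta\ge0$. Then (H1), (H3) and Poincar\'e's inequality yield $E\ge\frac12(1-\eta/\om_1)|\nabla\psi|_2^2-C$. Together with $\pa_t\psi=\De\mu$, this shows that
\begin{equation}\label{basic}
|E(t)|+|\psi(t)|_{H_2^1}\le C,\qquad \int_JD^2<\infty,\qquad |\pa_t\psi|_*\le D.
\end{equation}

The growth condition on $\Phi$ enters only through the following inequality. For every $\ep>0$,
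\begin{equation}\label{form}
\int_\Om\big(1+|\Phi''(\psi(t))|\big)v^2\,dx\le\ep|\nabla v|_2^2+C_\ep|v|_*^2,\qquad v\in H_2^1(\Om),\ t\in J.
\end{equation}
Indeed, $|\Phi''(s)|\le C(1+|s|^{\gamma+1})$. By \eqref{basic}, $\Phi''(\psi(t))$ is therefore bounded in $L_q(\Om)$, with $q=6/(\gamma+1)>3/2$ if $n=3$ and $q=2$ otherwise. So the left side is at most $C|v|_{2q'}^2$, where $2q'=2q/(q-1)<6$. The embedding $H_2^1(\Om)\hookrightarrow L_{2q'}(\Om)$ is compact, and $|\nabla v|_2+|v|_*$ is an equivalent norm on $H_2^1(\Om)$. Hence \eqref{form} follows from Ehrling's lemma.

\begin{prop}\label{diss}
$D$ is finite on $(0,T_*)$, and $D^2+KE$ is nonincreasing there for some $K>0$. In particular, $D$ is bounded on $[\de,T_*)$ for each $\de\in(0,T_*)$. If $T_*=\infty$, then $D(t)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
The function $w:=\Phi'(\psi)-\la'(\psi)\vth$ lies in $H_2^1(0,T;L_2(\Om))$ for $T<T_*$, and
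$$\pa_tw=\big(\Phi''(\psi)-\la''(\psi)\vth\big)\pa_t\psi-\la'(\psi)\pa_t\vth.$$
For $k\ge1$, the coefficients with respect to $\varphi_k$ satisfy $\mu_k=\om_k\psi_k+w_k$ and $\psi_k'=-\om_k\mu_k$. Thus $\mu_k\in H_2^1(0,T)$ and
$$\tfrac12(\om_k\mu_k^2)'+\om_k(\psi_k')^2=-w_k'\psi_k'.$$
We integrate over $(s,t)$ and sum over $k$ to get
\begin{equation}\label{mu}
\frac12|\nabla\mu(t)|_2^2+\int_s^t|\nabla\pa_t\psi|_2^2=\frac12|\nabla\mu(s)|_2^2-\int_s^t(\pa_tw,\pa_t\psi).
\end{equation}
At first the value $+\infty$ is allowed here. But the last integral is finite, and $|\nabla\mu(s)|_2<\infty$ for almost every $s$. Hence all terms are finite whenever $0<s<t<T_*$. Testing the second equation in \eqref{PF} with $\pa_t\vth$ gives
\begin{equation}\label{theta}
\frac12|\nabla\vth(t)|_2^2+\int_s^t(b'(\vth)\pa_t\vth,\pa_t\vth)=\frac12|\nabla\vth(s)|_2^2-\int_s^t(\la'(\psi)\pa_t\vth,\pa_t\psi).
\end{equation}
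In the sum of \eqref{mu} and \eqref{theta} the terms containing $\la'(\psi)$ cancel. Since $b'>0$ and $\la''(\psi)\vth$ is bounded, we obtain
$$\frac12D(t)^2+\int_s^t|\nabla\pa_t\psi|_2^2\le\frac12D(s)^2+C\int_s^t\!\!\int_\Om\big(1+|\Phi''(\psi)|\big)(\pa_t\psi)^2.$$
Now use \eqref{form} with $v=\pa_t\psi$ and $\ep=1/C$. By \eqref{basic} and \eqref{energy},
$$D(t)^2\le D(s)^2+K\int_s^tD^2=D(s)^2+K\big(E(s)-E(t)\big).$$
As $E$ is bounded and monotone, $D^2$ is bounded on $[\de,T_*)$ and has a limit at $T_*$. If $T_*=\infty$, this limit is zero because $D^2$ is integrable.
\end{proof}

\begin{prop}\label{bound}
For each $\de\in(0,T_*)$, the function $\psi$ is bounded in $H_2^3(\Om)$ and $\mu$ is bounded in $H_2^1(\Om)$ on $[\de,T_*)$.
\end{prop}

\begin{proof}
Let $t\ge\de$ and multiply the formula for $\mu$ by $-\De\psi$. Proposition \ref{diss}, the bounds \eqref{basic}, the linear growth of $\la'$ and \eqref{form} with $v=\pa_j\psi$ give
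$$|\De\psi|_2^2=(\nabla\mu,\nabla\psi)-\int_\Om\Phi''(\psi)|\nabla\psi|^2dx-(\la'(\psi)\vth,\De\psi)\le\ep|\psi|_{H_2^2}^2+C_\ep.$$
By elliptic regularity for the Neumann problem, $\psi$ is bounded in $H_2^2(\Om)\hookrightarrow C(\overline\Om)$. Since $D$ is bounded and $\bar\mu=\bar w$, both $w$ and $\mu$ are then bounded in $H_2^1(\Om)$. So is $\De\psi=w-\mu$, and elliptic regularity gives the bound in $H_2^3(\Om)$.
\end{proof}

\section{Asymptotic Behavior}

Now let $(\psi,\vth)$ be a global solution. Hypothesis (H4) of \cite{PW} is (H3) with $J=\R_+$, so the only further assumption is
\begin{itemize}
\item[\textbf{(H5)}] $\Phi$ and $\la$ are real analytic on $\R$, and $b$ is real analytic on $(0,\infty)$.
\end{itemize}
Set $X:=H_N^2\times\R^2$ and $H:=L_2(\Om)\times\R^2$. For $z=(u,m,\tau)\in X$ with $\tau>0$ define
$$L(z):=\int_\Om\Big(\frac12|\nabla u|^2+\Phi(u)+\beta(\tau)-m(u-\bar\psi_0)-\tau\big(b(\tau)+\la(u)-\bar e_0\big)\Big)dx.$$
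Since $\beta'(\tau)=\tau b'(\tau)$, the gradient of $L$ with respect to the scalar product of $H$ is
$$G(z)=\begin{bmatrix}-\De u+\Phi'(u)-\la'(u)\tau-m\\[0.5ex]
\int_\Om(\bar\psi_0-u)\,dx\\[0.5ex]
\int_\Om(\bar e_0-b(\tau)-\la(u))\,dx\end{bmatrix}.$$
The zeros of $G$ are thus the steady states with the prescribed mass and internal energy. The maps $L$ and $G$ are analytic, with values in $\R$ and $H$. Indeed, $H_N^2\hookrightarrow C(\overline\Om)$, and a real analytic function $f$ acts analytically on $C(\overline\Om)$, because $|f^{(k)}|\le C^{k+1}k!$ on each compact interval.

We evaluate $L$ and $G$ along the curve $z(t):=(\psi(t),\bar\mu(t),\bar\vth(t))$. The conservation of $\bar\psi$ and $\bar e$ gives
$$G(z(t))=\Big(\mu-\bar\mu+\la'(\psi)(\vth-\bar\vth),\ 0,\ \int_\Om\big(b(\vth)-b(\bar\vth)\big)dx\Big)$$
and
\begin{align*}
E(t)-L(z(t))&=\int_\Om\Big(\beta(\vth)-\beta(\bar\vth)-\bar\vth\big(b(\vth)-b(\bar\vth)\big)\Big)dx\\
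&=\int_\Om\int_{\bar\vth}^{\vth}(s-\bar\vth)\,b'(s)\,ds\,dx.
\end{align*}
By (H3), Proposition \ref{bound} and Poincar\'e's inequality, it follows that
\begin{equation}\label{compare}
|G(z(t))|_H\le CD(t),\qquad |E(t)-L(z(t))|\le CD(t)^2,\qquad t\ge1.
\end{equation}

We need two classical results. The first is the inverse function theorem \cite[\S15]{Dei}: an analytic map between Banach spaces has an analytic local inverse at each point where its derivative is an isomorphism. The second is {\L}ojasiewicz's inequality \cite{Loj}: if $\ell$ is real analytic near $0\in\R^d$ and $\ell(0)=0$, then $|\ell|\le C|\nabla\ell|^\rho$ near $0$, for some $C>0$ and $\rho\in(1,2]$.

\begin{prop}[{\L}ojasiewicz-Simon inequality]\label{LS}
Assume (H5) and let $G(z_*)=0$. Then there are $C>0$ and $\rho\in(1,2]$ such that
$$|L(z)-L(z_*)|\le C|G(z)|_H^\rho$$
for all $z$ in a neighborhood of $z_*$ in $X$.
\end{prop}

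\begin{proof}
After translations we may assume $z_*=0$ and $L(0)=0$. The Hessian $G'(0)$ is symmetric, and it differs from $(u,m,\tau)\mapsto(-\De u,0,0)$ by a bounded operator on $H$. So it is self-adjoint in $H$, with domain $X$ and compact resolvent. Let $P$ be the orthogonal projection onto its finite-dimensional kernel $N\subset X$. Then $G'(0)+P:X\to H$ is an isomorphism, and $G+P$ has an analytic local inverse $\Psi$ with $\Psi(0)=0$. The function $\ell:=L\circ\Psi|_N$ is analytic near $0\in N$.

For small $z\in X$ put $y:=\Psi(Pz)$, so that $L(y)=\ell(Pz)$. Since $z=\Psi(Pz+G(z))$ and $\Psi$ is Lipschitz near $0$, we have $|z-y|_X\le C|G(z)|_H$. Since $G$ is also Lipschitz near $0$, we have $|G|_H\le C|G(z)|_H$ on the segment from $y$ to $z$. The mean value theorem and the chain rule now give
$$|L(z)-\ell(Pz)|\le C|G(z)|_H^2,\qquad |\nabla\ell(Pz)|\le C|G(y)|_H\le C|G(z)|_H.$$
The claim follows from {\L}ojasiewicz's inequality for $\ell$. If $N=\{0\}$, the first estimate alone gives it with $\rho=2$.
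\end{proof}

We can now prove the convergence theorem.

\begin{thm}\label{main}
Let $(\psi,\vth)$ be a global solution of \eqref{PF}, and assume (H1)--(H3) and (H5). Then there are $\psi_\infty\in H_2^2(\Om)$ and constants $\vth_\infty>0$, $\mu_\infty\in\R$ such that
$$\psi(t)\to\psi_\infty\ \text{ in }H_2^2(\Om),\qquad \vth(t)\to\vth_\infty\ \text{ in }H_2^1(\Om)$$
as $t\to\infty$, and
$$-\De\psi_\infty+\Phi'(\psi_\infty)-\la'(\psi_\infty)\vth_\infty=\mu_\infty\ \text{ in }\Om,\qquad\pa_\nu\psi_\infty=0\ \text{ on }\pa\Om.$$
In particular, the solution converges in $H_2^1(\Om)\times H_2^r(\Om)$ for all $r\in(0,1)$, as stated in \cite[Theorem 5.5]{PW}.
\end{thm}

\begin{proof}
By Proposition \ref{bound} and (H3), the set $\{z(t):t\ge1\}$ is relatively compact in $X$, and $\tau\ge1/\kappa$ on its closure. Let $E_\infty:=\lim_{t\to\infty}E(t)$ and $h:=E-E_\infty\ge0$. Since $D(t)\to0$, \eqref{compare} shows that every limit point $z_*$ of $z(t)$ as $t\to\infty$ satisfies
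\begin{equation}\label{limit}
G(z_*)=0,\qquad L(z_*)=E_\infty.
\end{equation}

We claim that, for some integer $k\ge1$,
\begin{equation}\label{decay}
h(t)\le D(t)^{1+1/k}\qquad\text{for all }t\ge k.
\end{equation}
Otherwise there are $t_k\ge k$ with $h(t_k)>D(t_k)^{1+1/k}$. Along a subsequence, $z(t_k)$ converges to some $z_*$. For large $k$ in this subsequence, \eqref{compare}, \eqref{limit} and Proposition \ref{LS} give
$$D(t_k)^{1+1/k}<h(t_k)\le|E(t_k)-L(z(t_k))|+|L(z(t_k))-L(z_*)|\le CD(t_k)^\rho.$$
This is impossible, because $\rho>1$ and $D(t_k)\to0$.

As long as $h>0$ and $t\ge k$, it follows from \eqref{energy} and \eqref{decay} that
$$-(k+1)\frac{d}{dt}h^{1/(k+1)}=h^{-k/(k+1)}D^2\ge D.$$
If $h$ reaches zero, then $D=0$ almost everywhere from that time on. In both cases $\int_k^\infty D<\infty$. As $|\pa_t\psi|_*\le D$, the function $\psi(t)$ has a limit $\psi_\infty$ in $H_2^1(\Om)^*$.

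Every limit point of $z(t)$ is therefore a zero of $G$ of the form $(\psi_\infty,m,\tau)$. The third component of the equation $G=0$ determines $\tau$, since $b$ is strictly increasing, and the first then determines $m$. By compactness, $z(t)$ converges in $X$ to a zero $(\psi_\infty,\mu_\infty,\vth_\infty)$ of $G$. Finally, $|\vth(t)-\bar\vth(t)|_{H_2^1}\le CD(t)\to0$.
\end{proof}

\section{Appendix: Global Well-Posedness}

Let $p\ne3,5$, and write $|\cdot|_{q,q}$ for the norm of $L_q((0,T)\times\Om)$. Let $\E(T)$ be the space of pairs $u=(u_1,u_2)$ of class \eqref{class} with $\pa_\nu u_1=\pa_\nu\De u_1=\pa_\nu u_2=0$. Its trace space $X_\gamma$ consists of the pairs in $B_{pp}^{4-4/p}(\Om)\times B_{pp}^{2-2/p}(\Om)$ with
$$\pa_\nu u_1=0,\qquad \pa_\nu u_2=0\ \text{ if }p>3,\qquad \pa_\nu\De u_1=0\ \text{ if }p>5.$$
Let $\|u\|_T$ be the sum of the norms in \eqref{class} and $|u(0)|_{X_\gamma}$. It dominates $|u|_{\infty,\infty}$, uniformly for bounded $T$. We use three standard facts.
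\begin{itemize}
\item[(A)] \emph{Maximal regularity} \cite[Theorem 2.1]{DHP}. Let $a\in C([0,T]\times\overline\Om)$ be positive. The uncoupled equations $\pa_tu_1+\De^2u_1=f_1$ and $\pa_tu_2-a\De u_2=f_2$ have a unique solution $u\in\E(T)$ for all $f_1,f_2\in L_p((0,T)\times\Om)$ and $u(0)\in X_\gamma$. It depends continuously on these data.
\item[(B)] \emph{De Giorgi-Nash estimate} \cite[Chapter VI]{Lie}. Let $a>0$, $1/a$ and the vector field $f$ be bounded and measurable. A bounded weak solution of $\pa_tv=\diver(a\nabla v+f)$ on $(\de,T)\times\Om$ with zero normal flux is uniformly H\"older continuous on $(\de',T)\times\Om$ for $\de<\de'<T$.
\item[(C)] \emph{Gagliardo-Nirenberg inequality} \cite{Nir}. For $v\in H_p^2(\Om)$ we have $|\nabla v|_{2p}^2\le C|v|_\infty|v|_{H_p^2}$.
\end{itemize}
The idea of continuing the solution by (B) and (A) is taken from \cite{PW}. We apply it with $e$ as the second unknown, a choice familiar from the gradient flow formulation of such models (see \cite{CHIS}). This makes the principal part triangular.

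\begin{thm}
Assume (H1) and (H2), and let $b\in C^{3-}(0,\infty)$, $b'>0$. For each $(\psi_0,\vth_0)\in X_\gamma$ with $\vth_0>0$ on $\overline\Om$, problem \eqref{PF} has a unique maximal solution, which depends continuously on the initial value. If this solution satisfies (H3), then it is global.
\end{thm}

\begin{proof}
(i) \emph{Change of unknowns.} Put $u=(\psi,e)$. On the open set $O\subset\R^2$ where $e-\la(\psi)\in b((0,\infty))$, define
$$F(u):=\big(\Phi'(\psi)-\la'(\psi)\vth,\ \vth\big),\qquad \vth=b^{-1}(e-\la(\psi)).$$
Then $F\in C^{3-}(O;\R^2)$ and $\pa_eF_2>0$. By the chain rule and (C), the substitution $(\psi,\vth)\mapsto u$ and its inverse are locally Lipschitz in $\E(T)$. By extension and trace, the same holds in $X_\gamma$. Problem \eqref{PF} becomes $\pa_tu+(\De^2u_1,0)=\De F(u)$ with $u\in\E(T)$, that is,
\begin{equation}\label{quasi}
\mathcal L_{F'(u)}u=Q(u),
\end{equation}
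where $\mathcal L_Au:=\pa_tu+(\De^2u_1,0)-A\De u$ and $Q(u):=\sum_jF''(u)(\pa_ju,\pa_ju)$.

(ii) \emph{The linear problem.} Let $A\in C([0,T_0]\times\overline\Om;\R^{2\times2})$ with $A_{22}>0$. Then $\mathcal L_Au=f$ is uniquely solvable in $\E(T)$ for all $f\in L_p$ and $u(0)\in X_\gamma$, and
\begin{equation}\label{MR}
\|u\|_T\le C\big(|f|_{p,p}+|u(0)|_{X_\gamma}\big),\qquad T\le T_0.
\end{equation}
If the first column of $A$ vanishes, this follows from (A) by solving first for $u_2$ and then for $u_1$. The constant does not depend on $T$, since $f$ can be extended by zero. The first column acts only on $\De u_1$, and for $u(0)=0$ we have
$$|\De u_1|_{p,p}\le C|u_1|_{p,p}^{1/2}\|u\|_T^{1/2}\le CT^{1/2}\|u\|_T.$$
A Neumann series on successive intervals of a fixed small length gives the general case.

(iii) \emph{Local solutions.} Let $u^0\in X_\gamma$ map $\overline\Om$ into $O$. Put $A:=F'(u^0)$ and write \eqref{quasi} as
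$$\mathcal L_Au=R(u):=(F'(u)-A)\De u+Q(u).$$
Let $u^*$ solve $\mathcal L_Au^*=0$, $u^*(0)=u^0$. On the ball $\|u-u^*\|_T\le r\le1$, (C) gives
$$|u-u^0|_{\infty,\infty}+|\De u|_{p,p}+|\nabla u|_{2p,2p}\le Cr+o(1)\qquad\text{as }T\to0.$$
Since $F'$ and $F''$ are locally Lipschitz, H\"older's inequality and (C) yield, for small $r,T$ and all $u,v$ in the ball,
$$|R(u)-R(v)|_{p,p}\le(Cr+o(1))\|u-v\|_T,\qquad |R(u^*)|_{p,p}=o(1).$$
Choose first $r$ and then $T$ small, and let $v^0$ be close to $u^0$ in $X_\gamma$. By \eqref{MR}, the map sending $u$ to the solution of $\mathcal L_Av=R(u)$, $v(0)=v^0$, is a strict contraction of the ball into itself. Its fixed point solves \eqref{quasi} and is a Lipschitz function of $v^0$. Every solution starting at $u^0$ lies in the ball for small $T$, which proves uniqueness. Iteration gives the maximal solution. A compact piece of its orbit is covered in finitely many steps, which gives continuous dependence.

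(iv) \emph{Continuation.} Suppose that (H3) holds and $T_*<\infty$. By Proposition \ref{bound}, $\psi$ and $\nabla\psi$ are bounded on $[\de,T_*)\times\Om$. By \eqref{basic}, $\psi(t)$ converges in $H_2^1(\Om)^*$ as $t\to T_*$, and hence in $C(\overline\Om)$ by compactness. Moreover, (B) applies to
$$\pa_te=\diver\frac{\nabla e-\la'(\psi)\nabla\psi}{b'(\vth)}.$$
So $u$ extends continuously to $[0,T_*]\times\overline\Om$, with values in $O$ by (H3). Given $\ep>0$, there are thus finitely many smooth functions $v^j$ such that, for each $t$, one of them satisfies $|u(t)-v^j|_\infty\le\ep$. Applying (C) to $u(t)-v^j$, we find
$$|Q(u(t))|_p\le C|\nabla u(t)|_{2p}^2\le C\ep|u(t)|_{H_p^2}+C_\ep.$$
Now \eqref{MR} with $A=F'(u)$ and $T_0=T_*$ gives $\|u\|_T\le C\ep\|u\|_T+C_\ep$ for all $T<T_*$. For small $\ep$ this shows $u\in\E(T_*)$. Hence $u(T_*)\in X_\gamma$, and (iii) extends the solution beyond $T_*$, a contradiction.
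\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} H.~W. Alt and I. Pawlow, \emph{A mathematical model of dynamics of non-isothermal phase separation}, Physica D 59 (1992), 389--416.

\bibitem{BF} A. Brunk and M. Fritz, \emph{Generalised dissipative solutions for a non-isothermal phase-field system: existence, weak-strong uniqueness, and long-time behaviour}, arXiv:2608.26297.

\bibitem{Chi} R. Chill, \emph{On the {\L}ojasiewicz-Simon gradient inequality}, J. Funct. Anal. 201 (2003), 572--601.

\bibitem{CHIS} P. Colli, D. Hilhorst, F. Issard-Roch and G. Schimperna, \emph{Long time convergence for a class of variational phase field models}, Discrete Contin. Dyn. Syst. 25 (2009), 63--81; arXiv:0801.2658.

\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. 257 (2007), 193--224.

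\bibitem{FS} E. Feireisl and G. Schimperna, \emph{Large time behaviour of solutions to Penrose-Fife phase change models}, Math. Methods Appl. Sci. 28 (2005), 2117--2132.

\bibitem{GGKT} M.-H. Giga, Y. Giga, N. Kajiwara and K. Tsuda, \emph{Remarks on temperature-dependent Cahn-Hilliard equations}, arXiv:2610.13140.

\bibitem{Jen} M.~A. Jendoubi, \emph{A simple unified approach to some convergence theorems of L.~Simon}, J. Funct. Anal. 153 (1998), 187--202.

\bibitem{Lie} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Loj} S. {\L}ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962), CNRS, Paris, 1963, 87--89.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

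\bibitem{PF} O. Penrose and P.~C. Fife, \emph{Thermodynamically consistent models of phase-field type for the kinetics of phase transitions}, Physica D 43 (1990), 44--62.

\bibitem{PW} J. Pr\"uss and M. Wilke, \emph{On conserved Penrose-Fife type models}, arXiv:1002.0928 (2010).

\bibitem{RH} P. Rybka and K.-H. Hoffmann, \emph{Convergence of solutions to Cahn-Hilliard equation}, Comm. Partial Differential Equations 24 (1999), 1055--1077.

\bibitem{SSZ} G. Schimperna, A. Segatti and S. Zelik, \emph{Asymptotic uniform boundedness of energy solutions to the Penrose-Fife model}, J. Evol. Equ. 12 (2012), 863--890; arXiv:1108.1729.

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) 118 (1983), 525--571.

\bibitem{WGZ} H. Wu, M. Grasselli and S. Zheng, \emph{Convergence to equilibrium for a parabolic-hyperbolic phase-field system with Neumann boundary conditions}, Math. Models Methods Appl. Sci. 17 (2007), 125--153.

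\end{thebibliography}

\end{document}
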